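\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vnorm}[1]{\lVert#1\rVert_{\mathrm{vec}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Complexified coherent states and the norm of Gaussian kernels\\ from $L^p$ to $L^q$ with $p>q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb proved that for $p\le q$ the norm of a complex Gaussian kernel from $L^p(\R^n)$ to $L^q(\R^n)$ can be computed on Gaussian functions. For $p>q$ his results cover only special kernels. We decide this case for all exponents and dimensions. The principle holds for all non-degenerate kernels if $n=1$ and $q\le 2\le p$, and in every other case it fails by an arbitrarily large factor. We also find a replacement, in which single Gaussians give way to Gaussian mixtures of displaced coherent states. This leads to a finite dimensional convex minimisation problem. Its value is exactly the norm of a vector valued extension of the operator, and it gives the scalar norm up to a constant independent of the kernel. For $q\le2\le p$ the constant is also independent of the dimension, which determines the exact growth rate of the norms of tensor powers. The displaced states are obtained by moving the centre of a Gaussian into complex phase space and projecting it back to real phase space.
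\end{abstract}

\section{Introduction}

We study the norm from $L^p(\R^n)$ to $L^q(\R^n)$ of an integral operator whose kernel is the exponential of a complex quadratic form. Such operators describe the time evolution generated by non-Hermitian quadratic Hamiltonians \cite{Hor95}, and they include the Fourier transform, heat and Mehler kernels at complex times, and the projection onto the lowest Landau level \cite{Ner11}. Several classical sharp inequalities are statements about their norms. Examples are the Hausdorff--Young inequality of Babenko and Beckner \cite{Bec75}, Nelson's hypercontractive estimate \cite{Nel73}, and its complex extensions by Weissler, Epperson and Janson \cite{Wei79,Epp89,Jan97}. Lieb \cite{Lie90} unified these results by showing that for $1<p\le q<\infty$ the norm of any Gaussian kernel is the supremum over Gaussian functions.

The condition $p\le q$ enters through Minkowski's inequality, which makes the norm multiplicative under tensor products. For $p>q$ Lieb obtained the same conclusion for special kernels, among them the real ones. As far as we know, the case of general complex kernels has remained open since. Here we show that for $p>q$ Gaussians determine the norm of all non-degenerate kernels precisely when $n=1$ and $q\le2\le p$ (Theorem~\ref{thm:class}). We also show that for all $p>q$ the norm is governed by Gaussian mixtures of coherent states (Theorem~\ref{thm:main}).

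To describe the displaced states in the mixtures we use a result of Graefe and Schubert \cite{GS12}, who developed an observation of Huber, Heller and Littlejohn \cite{HHL88}. A Gaussian kernel acts exactly on coherent states with complex centres. A complex structure projects such a centre to a real one, at the price of an explicit change of norm. This tells us how much it costs to displace an extremal state. We combine it with the change of density method of Maurey \cite{Mau74}, and with Grothendieck's inequality used as by Krivine (see \cite{Pis12}). The central point is that the optimal densities can be taken Gaussian, and that the Lagrange multiplier of their optimisation is the covariance of the centres in the mixture.

In the next section we collect the properties of complexified coherent states that we need, and derive their consequences for a Gaussian kernel acting on a single space $L^r$. The third section treats $p>q$, first for mixtures, then for superpositions and finally for single Gaussians, and it closes with some examples.

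\section{Gaussian kernels and complexified coherent states}

We write $a\cdot b=\sum a_jb_j$ also for complex vectors, and $p'$ for the exponent dual to $p$. By a \emph{Gaussian} we mean a non-zero multiple of
\begin{equation}
\psi^U_{k,c}(x)=\exp\Big(\ui k\cdot(x-c)-\tfrac12(x-c)\cdot U(x-c)\Big),\qquad x\in\R^n,
\end{equation}
where $U$ is a complex symmetric matrix with $\Re U>0$, and the centre $(k,c)$ lies in $\C^n\times\C^n$. It is \emph{centred} if we can take $k=c=0$. The following is the part of \cite[Theorem 2.1]{GS12} that we use; the matrix $B$ of that paper is $\ui U$.

\begin{lem}\label{lem:proj}
The equation $UX+\ui P=Uc+\ui k$ has a unique real solution $(P,X)$, and $\psi^U_{k,c}=C\psi^U_{P,X}$ for a constant $C$. If $c$ is real and $\eta=\Re(\ui k)$, then
\begin{equation}
X=c+(\Re U)^{-1}\eta,\qquad |C|=\ue^{\frac12\eta\cdot(\Re U)^{-1}\eta}.
\end{equation}
\end{lem}

\begin{proof}
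The real part of the equation determines $X$, and then the imaginary part determines $P$. The exponents of the two states have the same quadratic and linear terms. For real $c$ the value of $|C|$ follows by completing the square in $\log|\psi^U_{k,c}|$.
\end{proof}

The map $(k,c)\mapsto(P,X)$ is the projection $\Re+J\Im$ of \cite{GS12}, where $J$ is the complex structure defined by $U$.

A \emph{Gaussian kernel} on $\R^n\times\R^n$ is a non-zero multiple of
\begin{equation}\label{eq:kernel}
G(x,y)=\ue^{-\frac12z\cdot Qz},\qquad z=(x,y),\qquad
Q=Q^T=\begin{pmatrix}Q_{xx}&Q_{xy}\\Q_{yx}&Q_{yy}\end{pmatrix},\qquad \Re Q>0 .
\end{equation}
Thus our kernels are non-degenerate in the terminology of \cite{Lie90}. Linear terms in the exponent could be removed by translations and modulations, so we omit them. We put
\[
Gf(y)=\int G(x,y)f(x)\,\ud x,\qquad G[f,g]=\int Gf(y)\,g(y)\,\ud y,
\]
and for $1\le p,q\le\infty$ we compare
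\begin{equation}
\norm{G}_{p,q}=\sup_{0\ne f\in L^p}\frac{\norm{Gf}_q}{\norm{f}_p}
\qquad\text{with}\qquad
\Gamma_{p,q}(G)=\sup_{f\text{ Gaussian}}\frac{\norm{Gf}_q}{\norm{f}_p}.
\end{equation}
The image of a Gaussian is a Gaussian. Hence $\Gamma_{p,q}(G)$ is also the supremum of $|G[f,g]|/(\norm f_p\norm g_{q'})$ over pairs of Gaussians. Both quantities are therefore invariant under \emph{transposition}, which exchanges $x$ and $y$ and replaces $(p,q)$ by $(q',p')$.

Only centred Gaussians matter for $\Gamma_{p,q}$. Indeed, for $f_\ell=\ue^{-\frac12x\cdot Ux+\ell\cdot x}$ the logarithm of $\norm{Gf_\ell}_q/\norm{f_\ell}_p$ is a constant plus a real quadratic form in $\ell\in\C^n$. It is bounded above, so it is largest at $\ell=0$.

We can now state Lieb's result in the form in which we need it.

\begin{thm}[Lieb \cite{Lie90}]\label{thm:lieb}
If $1<p\le q<\infty$, then $\norm{G}_{p,q}=\Gamma_{p,q}(G)$ for every Gaussian kernel.
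\end{thm}

The identity also holds for $p=1$, where the norm is $\sup_x\norm{G(x,\cdot)}_q$, and by transposition for $q=\infty$. So it holds whenever $p\le q$.

The main result of this section describes how a pair of Gaussians can be displaced.

\begin{prop}\label{prop:move}
Let $H$ be a Gaussian kernel with matrix $Q$, and let $u,v$ be centred Gaussians with matrices $U,V$. Put $R=\Re Q$ and $T=\Re(U\oplus V)$. For $m=(m_1,m_2)\in\R^n\times\R^n$ there are Gaussians $u_m,v_m$, depending continuously on $m$, such that $|u_m|=|u(\cdot-m_1)|$, $|v_m|=|v(\cdot-m_2)|$ and
\begin{equation}\label{eq:move}
H[u_m,v_m]=\ue^{-\frac12m\cdot(R^{-1}+T^{-1})^{-1}m}\,H[u,v].
\end{equation}
The factor in \eqref{eq:move} is at least $\ue^{-\frac12m\cdot Rm}$.
\end{prop}

\begin{proof}
Let $W=U\oplus V$; we may assume that $u\otimes v=\psi^W_{0,0}$. For $c\in\R^{2n}$ consider the complex centre $(k,c)$ with $\ui k=Qc$. The substitution $z\to z+c$ gives
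\[
\int H\,\psi^W_{k,c}\,\ud z=\ue^{-\frac12c\cdot Qc}\,H[u,v].
\]
By Lemma~\ref{lem:proj} we have $\psi^W_{k,c}=C\psi^W_{P,m}$ with $P$ real and
\[
m=c+T^{-1}Rc=(R^{-1}+T^{-1})Rc,\qquad |C|=\ue^{\frac12Rc\cdot T^{-1}Rc}.
\]
Every $m$ arises from exactly one $c$. Since $W$ is block diagonal, $\psi^W_{P,m}$ is a product $u_m\otimes v_m$ with the required moduli. Finally,
\[
c\cdot Rc+Rc\cdot T^{-1}Rc=m\cdot(R^{-1}+T^{-1})^{-1}m\le m\cdot Rm,
\]
so \eqref{eq:move} holds after adjusting the phase of $u_m$.
\end{proof}

We also need to know how the norm on $L^r$ depends on the kernel. The rotation argument in the next proof is taken from \cite{Lie90}.

\begin{prop}\label{prop:der}
Let $1<r<\infty$, let $H=\ue^{-\frac12z\cdot Qz}$ be a Gaussian kernel and put $N(Q)=\norm H_{r,r}$. Up to phases there is exactly one pair of centred Gaussians with $\norm u_r=\norm v_{r'}=1$ and $H[u,v]=N(Q)$. The function $N$ is differentiable, and for real symmetric matrices $X,Y$
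\begin{equation}\label{eq:der}
\frac{\ud}{\ud t}\Big|_{t=0}\log N\big(Q-t(X\oplus Y)\big)=\tfrac12\tr(X\Sigma_u)+\tfrac12\tr(Y\Sigma_v),
\end{equation}
where $\Sigma_u$ and $\Sigma_v$ are the covariance matrices of the probability densities $|u|^r$ and $|v|^{r'}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:lieb}, $N(Q)$ is the supremum over $U$ and $V$ of
\begin{equation}\label{eq:I}
I(Q;U,V)=C_{n,r}\,\frac{(\det\Re U)^{1/(2r)}(\det\Re V)^{1/(2r')}}{|\det(Q+U\oplus V)|^{1/2}} .
\end{equation}
For real symmetric matrices $S>0$ and $S'$ we have $|\det(S+\ui S')|=\det S\prod_j(1+\lambda_j^2)^{1/2}$, where the $\lambda_j$ are the eigenvalues of $S^{-1/2}S'S^{-1/2}$. If $\Re Q\ge\delta>0$, the denominator in \eqref{eq:I} is therefore at least $\det(\delta+\Re U)^{1/2}\det(\delta+\Re V)^{1/2}$. A positive lower bound on $I$ thus confines $\Re U$ and $\Re V$ to compact sets of positive matrices. By the same identity it then bounds $\Im U$ and $\Im V$. So the supremum is attained, and locally uniformly in $Q$ it can be taken over a fixed compact set.

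Suppose that two centred Gaussians $u_1,u_2$, with matrices $U_1,U_2$, both maximise $\norm{Hu}_r/\norm u_r$. Put
\[
F(x_1,x_2)=u_1\Big(\frac{x_1+x_2}{\sqrt2}\Big)\,u_2\Big(\frac{x_1-x_2}{\sqrt2}\Big).
\]
The kernel $H\otimes H$ is invariant when this orthogonal substitution is made in $x$ and in $y$. Hence $\norm{(H\otimes H)F}_r=N^2\norm F_r$. Applying $H$ in one variable at a time gives
\[
\norm{(H\otimes H)F}_r^r\le N^r\int\norm{H(F(x_1,\cdot))}_r^r\,\ud x_1\le N^{2r}\norm F_r^r .
\]
So every slice $F(x_1,\cdot)$ is a maximiser. This slice is a Gaussian with matrix $U=\frac12(U_1+U_2)$ and linear term $\frac12(U_2-U_1)x_1$.

If $U_1\ne U_2$, Lemma~\ref{lem:proj} yields a real $(P,X)\neq0$ such that $\psi^U_{tP,tX}$ is a maximiser for all $t\in\R$. These states have the same $L^r$ norm. As $t\to\infty$ their images under $H$ tend to zero pointwise, by the Riemann--Lebesgue lemma if $X=0$ and by the decay of $H$ otherwise. By dominated convergence they tend to zero in $L^r$, a contradiction. Thus $U$ is unique. Equality in H\"older's inequality then determines $v$, and gives
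\begin{equation}\label{eq:EL}
u(x)\int H(x,y)v(y)\,\ud y=N|u(x)|^r,\qquad v(y)\,Hu(y)=N|v(y)|^{r'}.
\end{equation}

The maximum of a smooth function over a compact set is differentiable in the parameters wherever the maximiser is unique, and it may be differentiated with the maximiser held fixed \cite{Dan66}. The left side of \eqref{eq:der} is therefore
\[
\frac1{2N}\Re\iint(x\cdot Xx+y\cdot Yy)\,u(x)H(x,y)v(y)\,\ud x\,\ud y .
\]
By \eqref{eq:EL} this equals the right side.
\end{proof}

\section{Norms of Gaussian kernels for $p>q$}

Let $1\le q<p\le\infty$. We denote by $r$ the point of $[q,p]$ closest to $2$, so that $1<r<\infty$, and put
\begin{equation}
\kappa=\frac1r-\frac1p\ge0,\qquad\kappa'=\frac1q-\frac1r=\frac1{r'}-\frac1{q'}\ge0 .
\end{equation}
For a real matrix $A>0$ let $\gamma_A$ be the centred Gaussian probability density with covariance $A^{-1}$. H\"older's inequality gives
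\begin{equation}\label{eq:holder}
\norm{\gamma_A^{\kappa}f}_r\le\norm f_p,\qquad\norm{\gamma_B^{\kappa'}g}_{r'}\le\norm g_{q'} .
\end{equation}
This suggests comparing $G$ with
\[
G_{A,B}(x,y)=\gamma_A(x)^{-\kappa}\,G(x,y)\,\gamma_B(y)^{-\kappa'} .
\]
This is a Gaussian kernel when $(A,B)$ lies in the bounded convex set
\[
\cD=\big\{(A,B):\ A>0,\ B>0,\ R_{A,B}:=\Re Q-\kappa A\oplus\kappa'B>0\big\}.
\]
If $\kappa=0$ the matrix $A$ plays no role, and we fix it to be the identity; likewise for $\kappa'$ and $B$. We define
\begin{equation}\label{eq:M}
M(G)=\inf_{(A,B)\in\cD}\norm{G_{A,B}}_{r,r}.
\end{equation}
By \eqref{eq:I} this is a finite dimensional problem. It is also convex. An imaginary increment of $A$ or $B$ in the exponent only multiplies the kernel by functions of $x$ and of $y$ of modulus one. The three lines theorem and the concavity of $\log\det$ therefore show that $\log\norm{G_{A,B}}_{r,r}$ is convex on $\cD$.

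To describe mixtures, let $\mu$ be a $\sigma$-finite measure, and consider families $F_m(x)$ and $E_m(y)$ with
\[
|F|(x):=\Big(\int|F_m(x)|^r\,\ud\mu(m)\Big)^{1/r},\qquad
|E|(y):=\Big(\int|E_m(y)|^{r'}\,\ud\mu(m)\Big)^{1/r'}.
\]
We set
\begin{equation}\label{eq:vec}
\vnorm G=\sup\Big\{\Big|\int G[F_m,E_m]\,\ud\mu(m)\Big|:\ \norm{\,|F|\,}_p\le1,\ \norm{\,|E|\,}_{q'}\le1\Big\},
\end{equation}
where $\mu$ is also allowed to vary. This is the norm of $G$ from $L^p$ to $L^q$ on functions with values in $L^r(\mu)$. Clearly $\Gamma_{p,q}(G)\le\norm G_{p,q}\le\vnorm G$.

Our two main results are as follows.

\begin{thm}\label{thm:main}
Let $1\le q<p\le\infty$ and let $G$ be a Gaussian kernel on $\R^n\times\R^n$.
\begin{itemize}
\item[(i)] We have $\vnorm G=M(G)$, and $M$ is multiplicative under tensor products.
\item[(ii)] If the infimum in \eqref{eq:M} is attained in $\cD$, then $\Gamma_{p,q}(G)=\norm G_{p,q}=M(G)$.
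\item[(iii)] We have $\norm G_{p,q}\le M(G)\le C\norm G_{p,q}$. If $q\le2\le p$, then $C$ can be taken to be the complex Grothendieck constant $K_G<1.405$. Otherwise one can take $C=\big(2+2\sqrt{2\pi\max(r,r')}\big)^n$.
\end{itemize}
In particular $\lim_{k\to\infty}\norm{G^{\otimes k}}_{p,q}^{1/k}=M(G)$ if $q\le2\le p$.
\end{thm}

\begin{thm}\label{thm:class}
Let $n\ge1$ and $1\le p,q\le\infty$. The identity $\norm G_{p,q}=\Gamma_{p,q}(G)$ holds for all Gaussian kernels on $\R^n\times\R^n$ if and only if
\[
p\le q,\qquad\text{or}\qquad n=1\ \text{ and }\ q\le2\le p .
\]
In all other cases $\sup_G\norm G_{p,q}/\Gamma_{p,q}(G)=\infty$.
\end{thm}

Transposition replaces $r$ by $r'$ and exchanges $\kappa$ and $\kappa'$. It leaves $M(G)$ unchanged, and we use this below without further comment.

\subsection{Mixtures of coherent states}

The infimum in \eqref{eq:M} need not be attained, because $R_{A,B}$ may degenerate along a minimising sequence. We therefore add a logarithmic barrier, as is customary in semidefinite programming.

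\begin{lem}\label{lem:barrier}
For every $\varepsilon>0$ there is $(A,B)\in\cD$ such that the maximising pair $u,v$ of $G_{A,B}$ from Proposition~\ref{prop:der} satisfies, with $R=R_{A,B}$,
\begin{equation}\label{eq:match}
\Sigma_u+\varepsilon(R^{-1})_{xx}=A^{-1}\quad\text{if }\kappa>0,\qquad
\Sigma_v+\varepsilon(R^{-1})_{yy}=B^{-1}\quad\text{if }\kappa'>0 .
\end{equation}
If the infimum in \eqref{eq:M} is attained at $(A,B)\in\cD$, then \eqref{eq:match} holds there with $\varepsilon=0$.
\end{lem}

\begin{proof}
Up to an additive constant, $\log\norm{G_{A,B}}_{r,r}-\frac\varepsilon2\log\det R_{A,B}$ equals
\[
\Phi(A,B)=\log N(Q-\kappa A\oplus\kappa'B)-\frac\kappa2\log\det A-\frac{\kappa'}2\log\det B-\frac\varepsilon2\log\det R_{A,B}.
\]
Since $\cD$ is bounded, the first term is bounded below, as one sees by taking $U$ and $V$ to be the identity in \eqref{eq:I}. The three determinants are bounded above. Hence for $\varepsilon>0$ the function $\Phi$ tends to $+\infty$ at the boundary of $\cD$, and has a minimum in $\cD$. By \eqref{eq:der} its derivative with respect to $A$ in the direction $X$ is
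\[
\frac\kappa2\tr\Big(X\big[\Sigma_u-A^{-1}+\varepsilon(R^{-1})_{xx}\big]\Big),
\]
and similarly for $B$. These derivatives vanish at the minimum. The same computation applies at a minimum with $\varepsilon=0$.
\end{proof}

Equation \eqref{eq:match} says that the maximiser may be too narrow to saturate \eqref{eq:holder}. It also says that the missing covariance lies in directions in which, by Proposition~\ref{prop:move}, a displacement costs almost nothing.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i) and (ii)]
For $(A,B)\in\cD$ we have
\[
|G[F_m,E_m]|\le\norm{G_{A,B}}_{r,r}\,\norm{\gamma_A^\kappa F_m}_r\,\norm{\gamma_B^{\kappa'}E_m}_{r'} .
\]
Integrate in $m$, and use H\"older's inequality, Fubini's theorem and \eqref{eq:holder}. This gives $\vnorm G\le M(G)$.

Conversely, take $A,B,u,v,R$ from Lemma~\ref{lem:barrier}, and take $u_m,v_m$ from Proposition~\ref{prop:move} for $H=G_{A,B}$. Let $\mu$ be the centred Gaussian measure on $\R^{2n}$ with covariance $\varepsilon R^{-1}$, and put
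\[
F_m=\gamma_A^{-\kappa}u_m,\qquad E_m=\gamma_B^{-\kappa'}v_m .
\]
The function $\int|u_m|^r\,\ud\mu(m)$ is the centred Gaussian density with covariance $\Sigma_u+\varepsilon(R^{-1})_{xx}$. If $\kappa>0$ it equals $\gamma_A$, and so $|F|=\gamma_A^{1/r-\kappa}=\gamma_A^{1/p}$. If $\kappa=0$, then $r=p$ and $|F|^p$ is itself this probability density. In both cases $\norm{\,|F|\,}_p=1$, and in the same way $\norm{\,|E|\,}_{q'}=1$. By \eqref{eq:move},
\[
\int G[F_m,E_m]\,\ud\mu(m)\ge\norm{G_{A,B}}_{r,r}\int\ue^{-\frac12m\cdot Rm}\,\ud\mu(m)\ge(1+\varepsilon)^{-n}M(G).
\]
Letting $\varepsilon\to0$ we obtain $\vnorm G=M(G)$.

Block diagonal weights in \eqref{eq:M} give $M(G_1\otimes G_2)\le M(G_1)M(G_2)$, because norms on $L^r$ are multiplicative. Product families in \eqref{eq:vec} give the reverse inequality. This proves (i).

In the situation of (ii) we may take $\varepsilon=0$. Then $f=\gamma_A^{-\kappa}u$ and $g=\gamma_B^{-\kappa'}v$ satisfy $\norm f_p=\norm g_{q'}=1$ and $G[f,g]=M(G)$. They are Gaussians, except that for $p=\infty$ the function $f$ has modulus one, and for $q=1$ so does $g$. In these cases we multiply by $\ue^{-\delta|\cdot|^2}$ and let $\delta\to0$.
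\end{proof}

\subsection{From mixtures to superpositions}

To bound the scalar norm from below we replace the mixture by a superposition with suitable phases. For $r=2$ the phases are provided by Grothendieck's inequality \cite{Pis12,Haa87}. It states that for $K\in L^1(\R^n\times\R^n)$ and measurable maps $e,e'$ into the unit ball of a separable Hilbert space,
\begin{equation}\label{eq:gro}
\Big|\iint K(x,y)\langle e(x),e'(y)\rangle\,\ud x\,\ud y\Big|\le K_G\sup_{|\phi|,|\chi|\le1}\Big|\iint K(x,y)\phi(x)\chi(y)\,\ud x\,\ud y\Big| .
\end{equation}
For $r\neq2$ we place the centres on a lattice and use random signs.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)]
The first inequality follows from (i). Let $r=2$, and let $F,E$ be the families constructed above. Apply \eqref{eq:gro} to $K=|F|(x)G(x,y)|E|(y)$ and to the unit vectors $F(x)/|F|(x)$ and $\overline{E(y)}/|E|(y)$ in $L^2(\mu)$. This gives $(1+\varepsilon)^{-n}M(G)\le K_G\norm G_{p,q}$, and we let $\varepsilon\to0$. The statement on tensor powers follows, since $M(G)^k/K_G\le\norm{G^{\otimes k}}_{p,q}\le M(G)^k$.

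If $r\ne2$, we may assume after transposition that $r=q>2$, so that $\kappa>0=\kappa'$. Take $A,u,v,R$ from Lemma~\ref{lem:barrier}, and put $H=G_{A,B}$ and $S=\varepsilon(R^{-1})_{xx}$. Choose linear coordinates for $x$ in which $\Sigma_u$ is the identity and $S=\operatorname{diag}(s_1,\dots,s_n)$. Then $A^{-1}=\operatorname{diag}(1+s_j)$. The change of coordinates multiplies $\norm G_{p,q}$ and $M(G)$ by the same factor.

For $\xi\in\Z^n$ let $m=(\xi,m_2)$ minimise $m\cdot Rm$; the minimum is $\varepsilon\,\xi\cdot S^{-1}\xi$. Write $u_\xi$ for the corresponding state $u_m$. Proposition~\ref{prop:move} gives
\[
\norm{Hu_\xi}_q\ge M(G)\,\ue^{-\frac\varepsilon2\xi\cdot S^{-1}\xi}.
\]
Let $\theta(s)=\sum_{k\in\Z}\ue^{-k^2/(2s)}$. By Poisson summation, $\theta(s)/\sqrt s$ is decreasing and at least $\sqrt{2\pi}$. Since also $\theta\ge1$, we have $\theta(s)^2\ge(1+s)/2$. Define probabilities $w_\xi=\prod_j\ue^{-\xi_j^2/(2s_j)}/\theta(s_j)$, take independent random signs $\sigma_\xi$, and put
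\[
f=\gamma_A^{-\kappa}\sum_{\xi\in\Z^n}\sigma_\xi\,w_\xi^{1/q}\,u_\xi .
\]
For $q\ge2$ and complex numbers $h_\xi$ we have $\mathbb E|\sum\sigma_\xi h_\xi|^q\ge(\sum|h_\xi|^2)^{q/2}\ge\sum|h_\xi|^q$. Hence
\begin{equation}\label{eq:out}
\mathbb E\norm{Gf}_q^q\ge\sum_\xi w_\xi\norm{Hu_\xi}_q^q\ge M(G)^q\prod_j\frac{\theta(s_j/(1+q\varepsilon))}{\theta(s_j)}\ge(1+q\varepsilon)^{-n/2}M(G)^q .
\end{equation}

It remains to bound $f$. The sum $\sum_\xi w_\xi^{1/q}|u_\xi(x)|$ is a product of one dimensional sums. In each of them we use
\[
\frac{k^2}s+(x-k)^2=\frac{x^2}{1+s}+\Big(1+\frac1s\Big)\Big(k-\frac{sx}{1+s}\Big)^2,
\qquad\sum_{k\in\Z}\ue^{-(k-a)^2/(2q)}\le1+\sqrt{2\pi q}\quad(a\in\R).
\]
This gives
\[
\sum_\xi w_\xi^{1/q}|u_\xi|\le\gamma_A^{1/q}\prod_j\Big(\frac{1+s_j}{\theta(s_j)^2}\Big)^{1/(2q)}\big(1+\sqrt{2\pi q}\big)\le C\gamma_A^{1/q},
\]
with $C$ as in the theorem. Thus $|f|\le C\gamma_A^{1/p}$ and $\norm f_p\le C$ for every choice of signs. Combining this with \eqref{eq:out} and letting $\varepsilon\to0$ completes the proof.
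\end{proof}

\subsection{Single Gaussians}

We now ask when no superposition is needed. In one dimension and for $r=2$ the problem \eqref{eq:M} can be written down explicitly.

\begin{prop}\label{prop:one}
Let $n=1$ and $q\le2\le p$ with $q<p$. Let $G$ be given by \eqref{eq:kernel}, with $\Re Q_{xx}=a$, $\Re Q_{yy}=b$ and $Q_{xy}=d_1+\ui d_2$. Then $\Gamma_{p,q}(G)=\norm G_{p,q}=M(G)$, and
\begin{equation}\label{eq:one}
M(G)^2=\inf_{(A,B)\in\cD}\Big(\frac{2\pi}A\Big)^{\kappa}\Big(\frac{2\pi}B\Big)^{\kappa'}\frac{2\pi}{\sqrt{\tau-d_1^2}+\sqrt{\tau+d_2^2}},
\qquad\tau=(a-\kappa A)(b-\kappa'B).
\end{equation}
\end{prop}

\begin{proof}
The imaginary parts of $Q_{xx}$ and $Q_{yy}$ do not affect the norms. Let $H=\exp(-\frac12(a_1x^2+2dxy+b_1y^2))$ with $a_1=a-\kappa A$, $b_1=b-\kappa'B$ and $d=d_1+\ui d_2$. After conjugation by a function of modulus one, $H^*H$ has the kernel
\[
\sqrt{\frac\pi{b_1}}\;\ue^{-\frac\alpha2(x^2+x'^2)+\beta xx'},\qquad\alpha=a_1-\frac{\Re(d^2)}{2b_1},\qquad\beta=\frac{|d|^2}{2b_1}.
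\]
This kernel is positive and has the positive eigenfunction $\ue^{-\omega x^2/2}$, where $\omega=\sqrt{\alpha^2-\beta^2}$. Its norm is therefore the corresponding eigenvalue $\sqrt{2\pi^2/(b_1(\alpha+\omega))}$. Since
\[
2b_1(\alpha+\omega)=\Big(\sqrt{\tau-d_1^2}+\sqrt{\tau+d_2^2}\Big)^2,
\]
we obtain \eqref{eq:one}.

Assume $d_1\ne0$. The function in \eqref{eq:one} tends to infinity if one of the free variables $A,B$ tends to zero. It extends continuously to the rest of the boundary of $\cD$, where $\tau=d_1^2$ and $a_1,b_1>0$. At such a boundary point, multiply the free variables by $1-s$ with $s>0$ small. The first two factors grow by $O(s)$. On the other hand $\tau$ increases at a positive rate, so the last denominator grows by at least a positive multiple of $\sqrt s$. Hence the minimum is not on the boundary, and Theorem~\ref{thm:main}(ii) applies.

The case $d_1=0$ follows by continuity. Indeed, $\Gamma_{p,q}$, $\norm{\cdot}_{p,q}$ and $\vnorm{\cdot}$ are seminorms of the kernel, and each is dominated by its norm in $L^q(\ud y;L^{p'}(\ud x))$.
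\end{proof}

In the remaining cases we cut off a translation invariant operator at a large scale. Many translates of one state then fit under the cutoff, while a single Gaussian cannot imitate them. The use of many translates when $p>q$ goes back to H\"ormander \cite{Hor60}.

\begin{lem}\label{lem:wide}
Let $\kappa>0$, and let $H$ be the exponential of a complex quadratic form, times a constant, such that $|H(x,y)|$ is a Gaussian function of $x-y$. Put $\gamma=\gamma_{\delta I}$ and
\begin{equation}\label{eq:Gd}
G_\delta(x,y)=\gamma(x)^\kappa H(x,y)\gamma(y)^{\kappa'} .
\end{equation}
\begin{itemize}
\item[(i)] For every Gaussian $u$ we have $\liminf_{\delta\to0}M(G_\delta)\ge\norm{Hu}_r/\norm u_r$.
\item[(ii)] Let $\rho(U)=\norm{H\psi^U_{0,0}}_r/\norm{\psi^U_{0,0}}_r$, and let $\lambda(U)$ be the largest eigenvalue of $\Re U$. Then
\[
\Gamma_{p,q}(G_\delta)\le\sup_{\Re U>0}\ \min\Big\{1,\,2\big(\delta/\lambda(U)\big)^{\kappa/2}\Big\}\,\rho(U).
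\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\kappa>0$, $G_\delta$ is a Gaussian kernel. For $m\in\R^n$ we have $H(x+m,y+m)=H(x,y)\ue^{\ui\alpha_m(x)+\ui\beta_m(y)}$ with real affine functions $\alpha_m,\beta_m$. Let $\norm u_r=\norm v_{r'}=1$. In \eqref{eq:vec} take Lebesgue measure for $\mu$, and
\[
F_m(x)=\gamma(x)^{1/p}\,(\ue^{-\ui\alpha_m}u)(x-m),\qquad E_m(y)=\gamma(y)^{1/q'}\,(\ue^{-\ui\beta_m}v)(y-m).
\]
Then $|F|=\gamma^{1/p}$ and $|E|=\gamma^{1/q'}$. As $\int\gamma(x+m)^{1/r}\gamma(y+m)^{1/r'}\ud m=\ue^{-\delta|x-y|^2/(2rr')}$, we find
\[
\int G_\delta[F_m,E_m]\,\ud m=\iint u(x)H(x,y)v(y)\,\ue^{-\delta|x-y|^2/(2rr')}\,\ud x\,\ud y\longrightarrow H[u,v].
\]
Now optimise over $v$ and use Theorem~\ref{thm:main}(i).

(ii) Let $f$ be a centred Gaussian, and let $U$ be the matrix of $\gamma^\kappa f$. H\"older's inequality gives
\[
\norm{G_\delta f}_q\le\norm{H(\gamma^\kappa f)}_r=\rho(U)\norm{\gamma^\kappa f}_r .
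\]
The quotient $\norm{\gamma^\kappa f}_r/\norm f_p$ is a product over the eigenvalues $\lambda$ of $\Re U$. By \eqref{eq:holder} in one dimension each factor is at most $1$. Explicitly, the factor is
\[
\delta^{\kappa/2}(r\lambda)^{-1/(2r)}\big(p(\lambda-\kappa\delta)\big)^{1/(2p)}\le2(\delta/\lambda)^{\kappa/2},
\]
where the last bracket is omitted if $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The positive statements are Theorem~\ref{thm:lieb} and Proposition~\ref{prop:one}. For the negative ones let $q<p$. After transposition we may assume $p>2$, so that $\kappa>0$. By Theorem~\ref{thm:main}(iii) it is enough to make $M(G)/\Gamma_{p,q}(G)$ large.

First let $n=1$. We then have to consider $r=q>2$. Take the heat kernel at a complex time,
\[
H(x,y)=(2\pi\zeta)^{-1/2}\ue^{-(x-y)^2/(2\zeta)},\qquad\Re\zeta>0 .
\]
It maps $\ue^{-Ux^2/2}$ to $(1+\zeta U)^{-1/2}\ue^{-Uy^2/(2(1+\zeta U))}$, and so
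\begin{equation}\label{eq:rho}
\rho(U)=|1+\zeta U|^{\frac1q-\frac12}\Big(1+\frac{|U|^2\Re\zeta}{\Re U}\Big)^{-\frac1{2q}} .
\end{equation}
Fix $\zeta$. The first factor is bounded, because $|1+\zeta U|\ge|\zeta|\Re(\zeta^{-1})$. Let $\lambda=\Re U\to0$. Where $|U|\le\lambda^{1/4}$ the first factor tends uniformly to $1$, and where $|U|\ge\lambda^{1/4}$ the second tends uniformly to $0$. Hence $\rho(U)\le1+o(1)$. We split the supremum in Lemma~\ref{lem:wide}(ii) at $\lambda=\sqrt\delta$ and obtain
\[
\limsup_{\delta\to0}\Gamma_{p,q}(G_\delta)\le1 .
\]
Now choose $\zeta=t+\ui$ with $0<t<1$. For $U=t+\ui$ we have $|1+\zeta U|\le3t$, so Lemma~\ref{lem:wide}(i) and \eqref{eq:rho} give
\[
\liminf_{\delta\to0}M(G_\delta)\ge(3t)^{\frac1q-\frac12}\,3^{-\frac1{2q}} .
\]
Since $q>2$, this is arbitrarily large for small $t$.

Next let $n=2$, with $q<p$ and $p>2$ arbitrary. We identify $\R^2$ with $\C$ and take for $H$ the kernel
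\begin{equation}\label{eq:LLL}
\Pi(x,y)=\frac1\pi\,\ue^{-\frac12|x|^2-\frac12|y|^2+y\bar x},\qquad|\Pi(x,y)|=\frac1\pi\,\ue^{-\frac12|x-y|^2}.
\end{equation}
It defines the orthogonal projection onto the lowest Landau level, that is, onto the $L^2$ functions of the form $\ue^{-|y|^2/2}$ times an entire function. Since $\Pi$ fixes $\ue^{-|x|^2/2}$, Lemma~\ref{lem:wide}(i) gives $\liminf_{\delta\to0}M(G_\delta)\ge1$.

Let $f=\psi^U_{0,0}$, and let $\lambda\ge\lambda'$ be the eigenvalues of $\Re U$. The centred Gaussian $\Pi f$ has the form $C\ue^{-|y|^2/2+\nu y^2/2}$ with $\nu\in\C$. In suitably rotated coordinates,
\[
|\Pi f(y)|=|C|\,\ue^{-\frac12(1-|\nu|)y_1^2-\frac12(1+|\nu|)y_2^2}.
\]
On the other hand, $|f|\le\ue^{-\lambda'|x|^2/2}$ and \eqref{eq:LLL} give $|\Pi f(y)|\le2\ue^{-\lambda'|y|^2/(2(1+\lambda'))}$. Therefore $|C|\le2$ and $1-|\nu|\ge\lambda'/(1+\lambda')$. Computing the two $L^r$ norms we get
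\[
\rho(U)\le2\big(\lambda(1+\lambda')\big)^{1/(2r)}.
\]
Young's inequality also gives $\rho(U)\le2$. As $\kappa\le1/r$, it follows that
\[
\rho(U)\le2\min\{1,2\lambda\}^{1/(2r)}\le2(2\lambda)^{\kappa/2}.
\]
Lemma~\ref{lem:wide}(ii) now yields
\begin{equation}
\Gamma_{p,q}(G_\delta)\le4(2\delta)^{\kappa/2}\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}

Finally, for $n>2$ we multiply the two dimensional kernel by $h(x')h(y')$, where $h=\ue^{-|\cdot|^2}$ on $\R^{n-2}$. Product test functions show that the norm is multiplied by at least $\norm h_{p'}\norm h_q$. If $f$ is a Gaussian on $\R^n$, then $\int f(\cdot,x')h(x')\,\ud x'$ is a Gaussian on $\R^2$ with $L^p$ norm at most $\norm h_{p'}\norm f_p$. So $\Gamma_{p,q}$ is multiplied by at most the same factor.
\end{proof}

For $1<q<p<\infty$ the operators are compact and the norm is attained. Hence the kernels just constructed have maximisers, and none of these is a Gaussian.

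The following examples, all with $q\le2\le p$ and $q<p$, show how the results are applied.

\begin{itemize}
\item[(1)] Suppose that $Q_{xy}$ is a complex multiple of a real matrix, in any dimension. This includes the Fourier transform with arbitrary Gaussian cutoffs. We remove $\Im Q_{xx}$ and $\Im Q_{yy}$, and change variables so that $\Re Q_{xx}$ and $\Re Q_{yy}$ are the identity. The singular value decomposition of $Q_{xy}$ then writes $G$ as a tensor product of one dimensional kernels $G_j$. By Proposition~\ref{prop:one} and Theorem~\ref{thm:main}(i),
\[
\Gamma_{p,q}(G)\ge\prod_j\Gamma_{p,q}(G_j)=\prod_jM(G_j)=M(G).
\]
So Gaussians determine the norm, which is a product of expressions \eqref{eq:one}. In the counterexample \eqref{eq:LLL} we have instead $Q_{xy}=-(I+\ui J)$, with $J$ a complex structure on $\R^2$.

\item[(2)] Let $n=1$, $p=\infty$, $q=1$ and $G=\ue^{-a(x^2+y^2)/2+\ui xy}$. In \eqref{eq:one} take $A=B=a+1/a$ if $a>1$, and let $A=B$ increase to $2a$ if $a\le1$. This gives
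\[
\norm G_{\infty,1}=\frac{2\pi}{\sqrt{1+a^2}}\quad(a\ge1),\qquad\norm G_{\infty,1}=\frac{2\pi}{\sqrt{2a}}\quad(a\le1).
\]
The bounds are attained by $f=g=\ue^{-\ui sx^2/2}$ with $s^2=\max\{0,1-a^2\}$. For $a\le1$ the upper bound is just the familiar combination of H\"older's inequality with Plancherel's theorem.

\item[(3)] The norm is not multiplicative. Let $p>2$, and let $G_\delta$ be the kernel \eqref{eq:Gd} with $H=\Pi$ and $0<\delta<2$. Since $\norm\Pi_{2,2}=1$, \eqref{eq:holder} gives $\vnorm{G_\delta}\le1$. The normalised coherent states $u_m=\pi^{-1/2}\ue^{-|x|^2/2+x\bar m-|m|^2/2}$ are fixed by $\Pi$. If $m$ is Gaussian with covariance $(\frac1\delta-\frac12)I$, the average of $|u_m|^2$ is $\gamma$. The families $\gamma^{-\kappa}u_m$ and $\gamma^{-\kappa'}\bar u_m$ thus show that $M(G_\delta)=1$.

The scalar norm is attained, by weak$^*$ compactness, at some $f$ with $\norm f_p=1$. If the norm were $1$, then $\gamma^\kappa f$ would lie in the range of $\Pi$ and have modulus $\gamma^{1/2}$. This is impossible, because $(\frac12-\frac\delta4)|x|^2$ is not harmonic. Hence
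\[
\norm{G_\delta}_{p,q}<1,\qquad\text{but}\qquad\norm{G_\delta^{\otimes k}}_{p,q}\ge1/K_G\quad\text{for all }k .
\]
The obstruction, that a function in the lowest Landau level cannot follow a broad profile exactly, is the one known from vortex lattices in rotating condensates \cite{ABN06}.
\end{itemize}

\section{Summary}

We have determined all exponents and dimensions for which the norm of every non-degenerate Gaussian kernel can be computed on Gaussian functions. In dimension two and higher Lieb's condition $p\le q$ cannot be relaxed. In dimension one exactly the range $q\le2\le p$ can be added, and there the norm is given by \eqref{eq:one}.

For $p>q$ the natural quantity is $M(G)$, obtained by an optimal Gaussian change of density. When the optimal kernel degenerates, its extremal states can be displaced through complex phase space at vanishing cost, and a Gaussian mixture of the displaced states saturates the bound. This gives the vector valued norm exactly, the scalar norm up to a factor independent of the kernel, and for $q\le2\le p$ the growth rate of tensor powers. We have not determined the exact scalar norm of those kernels for which Gaussians fail, nor the best constants in Theorem~\ref{thm:main}(iii).

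\begin{thebibliography}{99}
\bibitem{ABN06} A. Aftalion, X. Blanc and F. Nier, Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates, \emph{J. Funct. Anal.} \textbf{241} (2006) 661--702.
\bibitem{Bec75} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} \textbf{102} (1975) 159--182.
\bibitem{Dan66} J. M. Danskin, The theory of max-min, with applications, \emph{SIAM J. Appl. Math.} \textbf{14} (1966) 641--664.
\bibitem{Epp89} J. B. Epperson, The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel, \emph{J. Funct. Anal.} \textbf{87} (1989) 1--30.
\bibitem{GS12} E.-M. Graefe and R. Schubert, Complexified coherent states and quantum evolution with non-Hermitian Hamiltonians, \emph{J. Phys. A} \textbf{45} (2012) 244033.
\bibitem{Haa87} U. Haagerup, A new upper bound for the complex Grothendieck constant, \emph{Israel J. Math.} \textbf{60} (1987) 199--224.
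\bibitem{Hor60} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, \emph{Acta Math.} \textbf{104} (1960) 93--140.
\bibitem{Hor95} L. H\"ormander, Symplectic classification of quadratic forms, and general Mehler formulas, \emph{Math. Z.} \textbf{219} (1995) 413--449.
\bibitem{HHL88} D. Huber, E. J. Heller and R. G. Littlejohn, Generalized Gaussian wave packet dynamics, Schr\"odinger equation, and stationary phase approximation, \emph{J. Chem. Phys.} \textbf{89} (1988) 2003--2014.
\bibitem{Jan97} S. Janson, On complex hypercontractivity, \emph{J. Funct. Anal.} \textbf{151} (1997) 270--280.
\bibitem{Lie90} E. H. Lieb, Gaussian kernels have only Gaussian maximizers, \emph{Invent. Math.} \textbf{102} (1990) 179--208.
\bibitem{Mau74} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, \emph{Ast\'erisque} \textbf{11} (1974).
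\bibitem{Nel73} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} \textbf{12} (1973) 211--227.
\bibitem{Ner11} Yu. A. Neretin, \emph{Lectures on Gaussian Integral Operators and Classical Groups}, European Mathematical Society, 2011.
\bibitem{Pis12} G. Pisier, Grothendieck's theorem, past and present, \emph{Bull. Amer. Math. Soc.} \textbf{49} (2012) 237--323.
\bibitem{Wei79} F. B. Weissler, Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup, \emph{J. Funct. Anal.} \textbf{32} (1979) 102--121.
\end{thebibliography}
\end{document}
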